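# Condensation and Temporal Coherence of Vortex Matter at Finite Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the thermal equilibrium of an interacting two-dimensional Bose gas in a rotating elliptical trap, in the limit of many vortices. We work with the quantum many-body Hamiltonian, with no energy cutoff, Landau-level projection or mean-field approximation.

We prove that at every positive temperature the one-body density matrix is determined, in operator norm, by local Landau-level fillings. The Penrose–Onsager condensate number stays bounded as the atom number diverges. It is asymptotically at most the peak number of atoms per vortex, and this bound is sharp. The condensate fraction is of order one over the number of vortices.

We then prove that temporal correlations separate the vortex matter from the thermal cloud. At weak coupling g, the field inside the Thomas–Fermi boundary oscillates coherently at the chemical potential for a time at least of order g^{-1/2}, uniformly in the size of the cloud. Outside this boundary its autocorrelation is that of an ideal gas.

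## 1 Introduction

### 1.1 Vortex matter at finite temperature

A stirred condensate acquires vortices and heats up. Wright [1] simulated this process with the projected Gross–Pitaevskii equation and found a disordered vortex state with two notable properties. Its covariance matrix had about ten comparable leading eigenvalues, and hence no condensate. Its centre nevertheless stayed temporally coherent, unlike the surrounding cloud.

That evidence is numerical, concerns about twenty vortices, and rests on a classical field with a cutoff. It leaves open whether the quantum gas behaves in the same way, what fixes the leading eigenvalues, and whether the temporal coherence survives in a large system.

### 1.2 Prior studies

Thermal melting of vortex lattices has since been observed [2] and simulated in detail [3]. Harmonic theories of lattice vibrations predict that large vortex arrays lose phase coherence [4–6]. Within the lowest Landau level, a Hohenberg–Mermin–Wagner argument has been given on the assumption that translation symmetry is unbroken [7].

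The closest antecedent of our first result is the work of Sinova, Hanna and MacDonald [8]. In the lowest Landau level the density determines the density matrix [9]. *Assuming* a smooth Thomas–Fermi density with peak filling ν₀, they obtained Tr γ² ≈ (2/3)ν₀N. We derive the smoothness from the Hamiltonian, include all Landau levels, and control every power of γ as well as its largest eigenvalue. To our knowledge, neither this eigenvalue nor the coherence time has previously been estimated rigorously for this system.

### 1.3 This work

Our proofs combine several established ideas:

- energy–entropy balance [10] and superstability [11];
- slowly varying deformations, following Mermin [12] and Fröhlich and Pfister [13];
- the separation of centre-of-mass motion [14], which is known to fragment condensates [15];
- Wiener's Tauberian theorem, used as in Werner's quantum harmonic analysis [16].

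This paper is organised as follows. In section 2 we define the system and state the results. In section 3 we derive bounds that are uniform in the size of the cloud. We analyse the density matrix in section 4, the condensate fraction in section 5 and the temporal correlations in section 6. Section 7 summarises the results and their limitations.

## 2 System and results

### 2.1 System

We set ħ, k_B and the atomic mass to one, and write β = 1/T. In the frame rotating at Ω > 0 the single-particle Hamiltonian is

$$h=h_0+V,\qquad h_0=\tfrac12\Pi^2,\qquad \Pi=-i\nabla-\Omega x^\perp,\qquad V=\tfrac\kappa2(x_1^2+\alpha x_2^2).$$

Here x^⊥ = (−x₂, x₁) and 0 < α ≤ 1. The trap frequencies satisfy ω₁² − Ω² = κ and ω₂² − Ω² = ακ.

The interaction is w = g w₁, with g > 0 and ∫w₁ = 1. We take w₁ to be smooth, radial, non-negative and compactly supported, with non-negative Fourier transform. Brackets ⟨·⟩ denote averages in the bosonic Gibbs state of

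$$K=\sum_i(h_i-\mu)+\sum_{i<l}w(x_i-x_l),\qquad \mu>\Omega .$$

Let γ be the one-body density matrix and ρ its density. The atom number is N = Tr γ, and the condensate number is n₀ = ‖γ‖. We also define

$$m(y)=\mu-\Omega-V(y),\qquad m_0=\mu-\Omega,\qquad \theta=\frac{T}{1-e^{-\Omega/T}},\qquad N_v=\frac{2\Omega m_0}{\kappa\sqrt\alpha}.$$

Thus N_v is Feynman's vortex density Ω/π times the area of the Thomas–Fermi region {m > 0}.

The *many-vortex limit* is κ → 0 with all other parameters fixed, and o(1) refers to this limit. Constants C and c never depend on κ or on position.

### 2.2 Landau-level fillings

The operator P = Π + 2Ωx^⊥ commutes with Π and generates the magnetic translations U_a = e^{−ia·P}. The single-particle space is the tensor product of a guiding-centre space, on which P acts, and a cyclotron space, on which Π acts. The normalised orbitals

$$|y,j\rangle=|y\rangle\otimes|j\rangle=U_y\varphi_j,\qquad \varphi_j\propto(x_1-ix_2)^je^{-\Omega|x|^2/2},$$

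satisfy h₀|y,j⟩ = Ω(2j+1)|y,j⟩. The coherent states |y⟩ obey (Ω/π)∫|y⟩⟨y| dy = 1.

We define the *filling matrix* Γ(y) = ⟨y|γ|y⟩, an operator on the cyclotron space with entries ν_{jk}(y). We also set

$$\nu(y)=\operatorname{Tr}\Gamma(y),\qquad \bar\rho(y)=\frac\Omega\pi\nu(y),\qquad \nu_*=\sup_y\nu(y).$$

The filling ν is the local number of atoms per vortex.

### 2.3 Statement of results

**Theorem 1 (density matrix).** *In the many-vortex limit ν_\* is bounded, and the following hold.*

*(a) The density matrix satisfies*

$$\Big\|\gamma-\frac\Omega\pi\int|y\rangle\langle y|\otimes\Gamma(y)\,dy\Big\|\to0 .$$

*(b) The condensate number is n₀ = sup_y‖Γ(y)‖ + o(1). For each integer p ≥ 2,*

$$\operatorname{Tr}\gamma^p=\frac\Omega\pi\int\operatorname{Tr}\Gamma(y)^p\,dy+o(1)\,N .$$

*(c) The mean density shows no vortex cores. For every continuous, exponentially decaying ζ, uniformly in y,*

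$$\int\zeta(x-y)\rho(x)\,dx=\bar\rho(y)\int\zeta+o(1).$$

**Theorem 2 (condensate number).** *Up to terms o(1),*

$$\frac{\nu_*}{2\mu/\Omega-1+2\theta/(\Omega\nu_*)}\le n_0\le\nu_*,\tag{1}$$

$$\frac{\pi m_0}{2g\Omega}\le\nu_*\le\frac{\pi(m_0+w(0))}{g\Omega}+\sqrt{\frac{\pi\theta}{g\Omega}} .\tag{2}$$

*Moreover c ≤ N_v n₀/N ≤ C for small κ. If κ → 0 and then g → 0, every limit point of N_v n₀/N lies between Ω/(2μ−Ω) and 4.*

Letting g → 0 and then μ → Ω in (1) gives n₀/ν_\* → 1. The upper bound n₀ ≤ ν_\* is therefore sharp.

For the temporal correlations, let a_j annihilate |y,j⟩, and let a_j(t) evolve under the Hamiltonian K + μN̂. Define

$$G_j(y,t)=\langle a_j^\dagger a_j(t)\rangle,\qquad G(y,t)=\frac1{\nu(y)}\sum_jG_j(y,t),\qquad \varepsilon_j=2\Omega j-m(y).$$

**Theorem 3 (temporal coherence).** *Fix Δ > 0 and t ∈ ℝ.*

*(a) There is a constant C, independent of t and of g ≤ 1, such that*

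$$\limsup_{\kappa\to0}\ \sup_{m(y)\ge\Delta}\Big[1-\operatorname{Re}\big(e^{i\mu t}G(y,t)\big)\Big]\le C\,[g(t^2+|t|)]^{1/3}.$$

*(b) Outside the Thomas–Fermi region,*

$$\lim_{g\to0}\limsup_{\kappa\to0}\ \sup_{\Delta\le-m(y)\le1/\Delta}\ \sum_j\Big|G_j(y,t)-\frac{e^{-i(\mu+\varepsilon_j)t}}{e^{\beta\varepsilon_j}-1}\Big|=0 .$$

## 3 Local bounds on the field

In this section we bound local particle numbers, local energies and the population of high Landau levels. For fixed κ all moments of K are finite, by (9) below. This justifies our eigenfunction expansions, in which commutators are read as quadratic forms.

### 3.1 Energy–entropy balance

Let E_a be the eigenvalues of K and p_a their Gibbs weights. Apply the inequality s ≤ τ − 1 + e^{s−τ} at s = β(E_a − E_b), multiply by p_a|A_{ba}|², and sum. For any operator A and real τ, this gives [10]

$$\beta\langle A^\dagger[A,K]\rangle\le(\tau-1)\langle A^\dagger A\rangle+e^{-\tau}\langle AA^\dagger\rangle .\tag{3}$$

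Let a = a(φ) annihilate a normalised orbital with occupation n_φ, and put d_φ = ⟨[[a,K],a†]⟩. We optimise (3) over τ for A = a. We do the same for A = a† and combine the two results. This yields

$$\beta\langle a^\dagger[a,K]\rangle\le n_\phi\log(1+1/n_\phi),\qquad \beta d_\phi\ge\log(1+1/n_\phi).\tag{4}$$

In terms of the field operator ψ and the density operator ρ̂,

$$[a,K]=a((h-\mu)\phi)+J(\phi),\qquad J(\phi)=\int\bar\phi(x)\,(w*\hat\rho)(x)\,\psi(x)\,dx .$$

The quantity d_φ is ⟨φ,(h−μ)φ⟩ plus a direct term and an exchange term. Since |γ(x,x′)|² ≤ ρ(x)ρ(x′), the exchange term is at most the direct term. Hence

$$0<d_\phi\le\langle\phi,(h-\mu+2w*\rho)\phi\rangle .\tag{5}$$

### 3.2 Particle numbers and energies

For 0 < δ ≤ 1 and an integer k ≥ 0, define

$$\chi(x)=e^{-\delta\sqrt{1+|x-y|^2}},\qquad M=\sum_i\chi_i^2,\qquad F=(1+M)^{k/2},\qquad F_i=(1+M-\chi_i^2)^{k/2},$$

where χ_i = χ(x_i). Note that F_i does not depend on x_i, and that F_i² ≥ 2^{−k}F².

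**Lemma 1.**

$$\sum_i\Big\langle F_i^2\Big[\tfrac12\chi_i(h_0-\Omega)_i\chi_i+\chi_i^2\Big(\sum_{l\ne i}w(x_i-x_l)-m(x_i)-\tfrac{\delta^2}2\Big)\Big]\Big\rangle\le\Big(\frac{\Omega\theta}\pi\int\chi^2+kT+\frac{k^2}2\Big)\langle F^2\rangle .\tag{6}$$

*Proof.* Let {e_r} be an orthonormal eigenbasis of h₀, with Landau indices j_r. Apply (3) to A_r = F a(χe_r) with τ_r = βΩj_r, divide by β, and sum over r.

For a real function f of the positions and an eigenvector Ψ of K, we have the localisation identity

$$\operatorname{Re}\langle f^2\Psi,K\Psi\rangle=\langle f\Psi,Kf\Psi\rangle-\tfrac12\langle\Psi,|\nabla f|^2\Psi\rangle .$$

With f = χ_iF_i, the summed left-hand side of (3) becomes

$$\sum_i\Big\langle F_i^2\chi_i\Big(h_i-\mu+\sum_{l\neq i}w(x_i-x_l)\Big)\chi_i-\tfrac12|\nabla(\chi_iF_i)|^2\Big\rangle .$$

Here |∇χ| ≤ δχ, and Σ_iχ_i²|∇F_i|² ≤ k²F².

On the right-hand side, the terms proportional to τ_r sum to ½Σ_i⟨F_i²χ_i(h₀−Ω)_iχ_i⟩. In the remaining terms we use

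$$A_rA_r^\dagger=Fa^\dagger(\chi e_r)a(\chi e_r)F+\|\chi e_r\|^2F^2 .$$

Each Landau level has Ω/π states per unit area, so the last term contributes (Ωθ/π)∫χ² ⟨F²⟩. Since e^{−τ_r} ≤ 1, what is left is at most

$$T\Big\langle\sum_i\chi_i^2(F^2-F_i^2)\Big\rangle\le kT\langle F^2\rangle .$$

Rearranging gives (6). ∎

Tile the plane with square cells so small that w ≥ cg between any two points of one cell. Let N_Q be the number of atoms in the cell Q.

**Lemma 2.**

*(a) Every moment ⟨N_Q^k⟩ is bounded uniformly in Q and κ. So are the mean kinetic and potential energies in Q.*

*(b) If m(y) ≤ −Δ and δ² = min(1, Δ/2), then ⟨M^k⟩ ≤ C_{k,Δ} + o(1), with C_{k,Δ} independent of g.*

*(c) Tr hγ ≤ C/κ and ⟨e^{βΩN̂/4}⟩ ≤ e^{C/κ}, where C = O(1/g) as g → 0.*

*Proof.* (a) Take δ = 1. Keeping only pairs within one cell, the Cauchy–Schwarz inequality gives

$$\sum_{i\ne l}\chi_i^2\,w(x_i-x_l)\ge cgM^2-CgM .$$

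Since m ≤ m₀, inequality (6) yields ⟨M^{k+2}⟩ ≤ C⟨(1+M)^{k+1}⟩. Hölder's inequality then bounds all moments of M. The case k = 0 of (6) now bounds the local kinetic and potential energies.

(b) We have |∇√V| ≤ √κ. Hence −m(x) − δ²/2 ≥ Δ/2 for |x−y| ≤ cκ^{−1/2}. By (a), more distant atoms contribute o(1) to (6). Dropping the kinetic and interaction terms gives

$$\langle M^{k+1}\rangle\le C_{k,\Delta}\langle(1+M)^k\rangle+o(1),$$

and induction on k proves the claim.

(c) Write ĥ = Σ_i h_i, and let V_Q be the minimum of V on Q. Then

$$K-\tfrac12\hat h\ge\sum_Q\big[cgN_Q(N_Q-1)-(\mu-\tfrac12V_Q)N_Q\big].\tag{7}$$

Only the O(1/κ) cells with V_Q < 2μ can contribute negatively, so

$$K\ge\tfrac12\hat h-C/\kappa,\qquad C=O(1/g).\tag{8}$$

We have h ≥ Ω, and the Golden–Thompson inequality gives Tr e^{−βh/4} ≤ C/κ. Comparison with the ideal gas therefore yields

$$\operatorname{Tr}e^{-\beta(K-\hat h/4)}\le e^{C/\kappa}.\tag{9}$$

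The partition function is at least one. The first claim follows from the Peierls–Bogoliubov inequality, and the second from ĥ ≥ ΩN̂. ∎

Define ‖A‖_T = ⟨A†A⟩^{1/2} and ‖φ‖_\* = Σ_Q‖1_Qφ‖₂. Decomposing orbitals into cells, and using Cauchy–Schwarz and Lemma 2(a) on each cell, we obtain

$$\|a(\sqrt{1+V}\,\phi)\|_T+\|J(\phi)\|_T\le C\|\phi\|_*,\qquad \|a^\dagger(\phi)a(\phi')\|_T\le C\|\phi\|_*\|\phi'\|_* .\tag{10}$$

For example, if φ is supported in Q, then J†J ≤ ‖w‖²_∞‖φ‖₂² Ñ_Q³. Here Ñ_Q counts the atoms within interaction range of Q, including those in Q.

### 3.3 Population of high Landau levels

**Lemma 3.** *Uniformly in y, and for L ≥ 1,*

$$\nu_{jj}(y)\le\frac{C_j}{1+V(y)},\qquad \sum_{j>L}\nu_{jj}(y)\le C\,(L^{-1/2}+\kappa^{1/5}).$$

*In particular, ν_\* ≤ C.*

*Proof.* The first bound follows from (10) and |∇√V| ≤ √κ.

For the second, note that in the state φ_j the variable Ω|x|² has a gamma distribution of shape j+1. Each moment of |x| − √(j/Ω) is therefore bounded uniformly in j. Apply Cauchy–Schwarz over the cells with the weight (1 + ||x| − √(j/Ω)|)². This gives

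$$\big\|\big(1+|x|^2/(j+1)\big)\varphi_j\big\|_*\le C(j+1)^{1/4}.\tag{11}$$

For φ = |y,j⟩ we have

$$[a,K]=\varepsilon_ja+R,\qquad R=a\big((V-V(y))\phi\big)+J(\phi).\tag{12}$$

Also |V(x) − V(y)| ≤ √(2κV(x)) |x−y| + κ|x−y|²/2. Equations (10) and (11) then give ‖R‖_T ≤ Cj^{1/4}(1+κj) for j ≥ 1.

Since n log(1+1/n) ≤ √n, the first inequality in (4) implies ε_j√ν_{jj} ≤ T + ‖R‖_T. For large j we have ε_j ≥ Ωj, and so

$$\nu_{jj}\le C\big(j^{-3/2}+\kappa^2j^{1/2}\big).$$

Sum this over L < j ≤ κ^{−6/5}. The levels j > κ^{−6/5} hold at most Cκ^{1/5} atoms in the entire trap, by Lemma 2(c). ∎

## 4 Field-covariance analysis

We first show that the filling matrix is locally constant. We then use the centre-of-mass motion to turn this local statement into an estimate in operator norm.

### 4.1 Deformations of the vortex array

**Lemma 4.** *Uniformly in y, |∇ν_{jk}(y)| ≤ C_{jk}/√log(1/κ).*

*Proof.* For a smooth, real, compactly supported function f, define

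$$k_f=f+u\cdot\Pi,\qquad u=\frac{(\nabla f)^\perp}{2\Omega},\qquad \hat k_f=\sum_i(k_f)_i .$$

This is the Kostant–Souriau prequantisation of f. It generates an area-preserving flow together with a compensating change of phase.

Write D_fX = i[X, k̂_f]. Using [Π₁,Π₂] = 2iΩ, we find

$$D_f\Pi_a=(\partial_au)\cdot\Pi,\qquad D_fW(x)=-u\cdot\nabla W(x)$$

for any multiplication operator W. It follows that

$$D_f^2h_0=\sum_a\Big\{(\partial_au\cdot\Pi)^2+\operatorname{Re}\,\Pi_a\,(b_a\cdot\Pi)\Big\},\qquad b_a=(\partial_au\cdot\nabla)u-(u\cdot\nabla)\partial_au .\tag{13}$$

Define the form 𝓔(f,f′) = ⟨D_fD_{f′}K⟩. Its eigenfunction expansion shows that it is symmetric and non-negative. Bogoliubov's inequality states that

$$|\langle[\hat k_f,A]\rangle|^2\le\tfrac\beta2\langle AA^\dagger+A^\dagger A\rangle\,\mathcal E(f,f).\tag{14}$$

Fix a unit vector e, and a smooth cutoff η that equals 1 on the unit disc and vanishes outside the disc of radius 2. Put

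$$f_r(x)=2\Omega\,e\cdot(x-y)^\perp\,\eta\big((x-y)/r\big),\qquad 1\le r\le\kappa^{-1/2}.$$

For |x−y| < r we have u = e, and k_{f_r} agrees with e·P up to a constant. Everywhere, |u| ≤ C, |∇u| ≤ C/r and |∇²u| ≤ C/r².

By Lemma 2(a), each of the O(r²) cells that the deformation affects contributes to 𝓔(f_r,f_r) as follows.

- The kinetic term (13) contributes O(r^{−2}).
- The interaction contributes O(r^{−2}). It involves only the square of u(x_i) − u(x_l), and the difference of (u·∇)u between x_i and x_l, for pairs within range.
- The trap contributes O(κ + √κ/r), because |∇V|² ≤ 2κV.

Thus 𝓔(f_r,f_r) ≤ C.

Now let r′ ≥ 4r, with r larger than the range of w. The kinetic and interaction parts of D_{f_{r′}}K vanish near the support of f_r. Only the trap contributes to the cross term, so

$$|\mathcal E(f_r,f_{r'})|=\Big|\int\rho\;u_r\cdot\nabla(e\cdot\nabla V)\Big|\le C\kappa r^2 .$$

Let f be the average of f_r over the ℓ radii r = 4^sκ^{−1/4}, s = 1, 2, …, that do not exceed κ^{−1/2}. Then ℓ is of order log(1/κ), and the two estimates give 𝓔(f,f) ≤ C/ℓ.

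Apply (14) with A = a†(|y,k⟩)a(|y,j⟩), and use (10). This gives

$$|\langle y,j|[k_f,\gamma]|y,k\rangle|\le C_{jk}\,\ell^{-1/2}.$$

The orbitals have Gaussian tails, and k_f equals e·P plus a constant within distance κ^{−1/4} of y. By (10), replacing k_f with e·P therefore costs at most C_{jk}κ. Finally, e·∇ν_{jk} = i⟨y,j|[e·P,γ]|y,k⟩. ∎

Since Γ is positive, Lemma 3 also controls its off-diagonal blocks. Combining Lemmas 3 and 4, we find for every a ∈ ℝ² that

$$\sup_y\operatorname{Tr}|\Gamma(y+a)-\Gamma(y)|\to0 .\tag{15}$$

### 4.2 Centre-of-mass motion

For q ∈ L¹(ℝ²), define

$$\Phi[q]X=\int q(a)\,U_aXU_a^\dagger\,da .$$

These maps compose by convolution, and ‖Φ[q]X‖ ≤ ‖q‖₁‖X‖. Let q_s be the centred Gaussian density with variance s in each coordinate, and write Φ_s = Φ[q_s]. In two dimensions q_s ≤ (1 + s′/s) q_{s+s′}.

**Lemma 5.** *There is a σ > 0, independent of κ, such that γ = Φ_σγ₀ + γ₁ with γ₀, γ₁ ≥ 0 and Tr γ₁ → 0.*

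*Proof.* Let γ₁ be the contribution of the sectors with more than C′/κ atoms. By Lemma 2(c), Tr γ₁ → 0 if C′ is large enough.

In a sector with n atoms, the centre of mass separates exactly [14]. Its classical energy at position a and velocity v is E = n(v²/2 + V(a)). Its two normal frequencies satisfy ω_± ≤ (4Ω² + 2κ)^{1/2}.

The Gibbs state of an oscillator is a mixture of displaced ground states [17]. The weight is proportional to exp(−E_±/T_±), where E_± is the classical energy of the displacement and

$$T_\pm=\frac{\omega_\pm}{e^{\beta\omega_\pm}-1}\ge T_0>0 .$$

The bound T₀ is independent of κ ≤ 1. The covariance of the displacement thus dominates that of the weight exp(−E/T₀). Under the latter weight, a and v are independent, and a has covariance at least T₀/(nκ) ≥ T₀/C′.

We may therefore split off an independent Gaussian displacement with v = 0 and variance σ = T₀/C′. Up to a phase, such a displacement is U_a^{⊗n}. Taking one-body density matrices and summing over n proves the lemma. ∎

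### 4.3 Proof of Theorem 1

Put b = 1/(2Ω). We use the standard coherent-state identity

$$\Phi_bX=\frac\Omega\pi\int|y\rangle\langle y|\otimes\langle y|X|y\rangle\,dy,$$

which implies ‖Φ_bX‖ ≤ sup_y‖⟨y|X|y⟩‖.

*Part (a).* The Gaussian comparison of section 4.2 gives

$$\Phi_\sigma\gamma_0\le(1+b/\sigma)\,\Phi_b\gamma,\qquad \gamma':=\Phi_{\sigma/2}\gamma_0\le2\gamma .$$

The first inequality shows that ‖γ‖ ≤ (1+b/σ)ν_\* + o(1), so ‖γ‖ is bounded.

Let Y = γ − Φ_bγ. Then ⟨y|Y|y⟩ = Γ(y) − (q_b∗Γ)(y). Hence ‖Φ_bY‖ → 0, by (15) and dominated convergence.

Wiener's theorem states that if an L¹ function has a nowhere vanishing Fourier transform, then its convolutions with L¹ functions are dense in L¹. Given ε > 0, we can therefore choose q, independently of κ, such that

$$\|q_{\sigma/2}-q*q_{\sigma/2+b}\|_1<\epsilon .$$

Applying the corresponding maps to γ′, we obtain

$$\|\gamma-\Phi[q]\Phi_b\gamma\|\le2\epsilon\|\gamma\|+o(1).$$

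Now apply 1 − Φ_b, which commutes with Φ[q] and has norm at most 2:

$$\|Y\|\le\|q\|_1\|\Phi_bY\|+4\epsilon\|\gamma\|+o(1).$$

Letting κ → 0 and then ε → 0 proves (a).

*Part (b).* The formula for n₀ follows from (a), since ‖Φ_bγ‖ ≤ sup‖Γ(y)‖ ≤ ‖γ‖. Jensen's inequality gives the Berezin–Lieb bounds [18]

$$\operatorname{Tr}(\Phi_b\gamma)^p\le\frac\Omega\pi\int\operatorname{Tr}\Gamma(y)^p\,dy\le\operatorname{Tr}\gamma^p .$$

The outer terms differ by at most p‖Y‖‖γ‖^{p−2}N.

*Part (c).* Take any sequences κ → 0 and y = y_κ. By Lemma 3, we may pass to a subsequence along which Γ(y) → Γ_∞ in trace norm. By (a) and (15),

$$U_y^\dagger\gamma U_y\to1\otimes\Gamma_\infty\quad\text{weakly}.\tag{16}$$

The local kinetic energy is bounded. By Rellich's theorem, the convergence therefore holds in trace norm after multiplication on both sides by a smooth, compactly supported cutoff.

The limit has the constant density (Ω/π)Tr Γ_∞, and Lemma 2(a) controls the tails of ζ. Since the sequences were arbitrary, (c) follows. ∎

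## 5 Condensate fraction

In this section we bound the local fillings in terms of the parameters of the Hamiltonian, and deduce Theorem 2.

### 5.1 Local equation of state

**Lemma 6.** *Consider a limit (16) along which m(y) tends to a finite value m. Let ν_{jj}, ν and ρ̄ refer to Γ_∞. Then*

$$2g\bar\rho\ge m,\qquad \Omega\sum_jj\,\nu_{jj}+\big(g\bar\rho-w(0)\big)_+\,\nu\le m\nu+\theta .\tag{17}$$

*Proof.* Equation (5) and Theorem 1(c) give

$$0\le\limsup d_{|y,j\rangle}\le2\Omega j-m+2g\bar\rho .\tag{18}$$

The case j = 0 is the first claim.

For the second we use (6) with k = 0. The interaction term is non-negative. Symmetrising it, and using the positivity of the Fourier transform of w, we also have

$$\Big\langle\sum_{i\ne l}\chi_i^2w(x_i-x_l)\Big\rangle\ge\Big\langle\sum_{i\ne l}\chi_i\chi_lw(x_i-x_l)\Big\rangle\ge\int\chi\rho\;w*(\chi\rho)-w(0)\int\chi^2\rho .$$

Theorem 1(c) gives the limit of the right-hand side.

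The kinetic term is lower semicontinuous under (16). With χ recentred at the origin, its value in the limit state follows from

$$\operatorname{Tr}\big[\chi(h_0-\Omega)\chi\,(1\otimes\Gamma_\infty)\big]=\frac\Omega\pi\Big(2\Omega\sum_jj\,\nu_{jj}\int\chi^2+\frac\nu2\int|\nabla\chi|^2\Big).$$

Divide (6) by (Ω/π)∫χ² and let δ → 0. ∎

### 5.2 Proof of Theorem 2

The first inequality in (17), taken at y = 0, gives the lower bound in (2). By Lemma 3, the supremum ν_\* is then approached at points where V(y) is bounded. At such points the second inequality in (17) gives

$$(g\Omega/\pi)\,\nu^2\le(m_0+w(0))\,\nu+\theta ,$$

which implies the upper bound in (2).

The upper bound in (1) follows from Theorem 1(b). For the lower bound, let B = ‖Γ_∞‖. A non-negative sequence bounded by B and summing to ν satisfies

$$\sum_j\big(j+\tfrac12\big)\nu_{jj}\ge\frac{\nu^2}{2B}.$$

Combining this with Σ_j jν_{jj} ≤ (m₀ν + θ)/Ω proves (1).

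Next, N = ∫ρ̄ dy. Integrating the first inequality in (17) over {m > 0} gives

$$N\ge(1-o(1))\,\frac{\pi m_0N_v}{4g\Omega}.$$

Lemma 2(c) gives N ≤ C/κ. Together with (1) and (2), these bounds prove c ≤ N_v n₀/N ≤ C. They also give the limiting upper bound 4.

For the limiting lower bound, we split the integral for N into three regions.

- The region m ≥ −Δ contributes at most ν_\*N_v(1 + Δ/m₀).
- Where m < −Δ and V ≤ Λ, equation (17) gives ν ≤ θ/Δ + o(1). This region contributes at most CΛ/(Δκ), with C independent of g.
- The guiding centre differs from x by a vector of length |Π|/(2Ω). Hence ∫Vρ̄ dy ≤ C Tr hγ ≤ C/(gκ), and the region V > Λ contributes at most C/(gκΛ).

Now ν_\*N_v ≥ c/(gκ). Take in turn κ → 0, g → 0, Λ → ∞ and Δ → 0. We find that N/(ν_\*N_v) is asymptotically at most one, and (1) completes the proof. ∎

## 6 Temporal analysis

We now prove Theorem 3. Let a annihilate |y,j⟩, and let S_j be the positive measure with weight p_c|a_{bc}|² at E = E_c − E_b. Then

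$$e^{i\mu t}G_j=\int e^{-iEt}\,dS_j,\qquad \int dS_j=\nu_{jj},\qquad \int E\,(e^{\beta E}-1)\,dS_j=d_{|y,j\rangle}.\tag{19}$$

The last identity is the usual commutator sum rule. It suffices to prove each claim along a subsequence of the kind considered in Lemma 6.

### 6.1 The vortex matter

We have E(e^{βE} − 1) ≥ E²/(T + |E|), and 1 − cos Et ≤ min(E²t²/2, |Et|). The sum rule therefore gives

$$\nu_{jj}-\operatorname{Re}\big(e^{i\mu t}G_j\big)\le d_{|y,j\rangle}\,\big(\tfrac12Tt^2+|t|\big).\tag{20}$$

For m ≥ Δ and g ≤ 1, Lemma 6 gives

$$\nu\ge c/g,\qquad g\bar\rho\le C,\qquad \sum_jj\,\nu_{jj}\le C\nu ,$$

with constants independent of g. By (18), the limit of d_{|y,j⟩} is at most C(j+1).

We use (20) for j < L, and the trivial bound 2ν_{jj} for j ≥ L. This yields

$$\limsup\big[1-\operatorname{Re}(e^{i\mu t}G)\big]\le C\big[gL^2(t^2+|t|)+1/L\big].$$

If 0 < g(t²+|t|) ≤ 1, choose L = ⌈[g(t²+|t|)]^{−1/3}⌉. Otherwise the claim is trivial. This proves (a). ∎

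### 6.2 The thermal cloud

Suppose that Δ ≤ −m ≤ 1/Δ, and fix j. The number of atoms near a cell Q is at most Ce^{2δ dist(Q,y)}M, whereas |y,j⟩ has Gaussian tails. Lemma 2(b) therefore gives ‖J(|y,j⟩)‖_T ≤ C_jg + o(1), with C_j independent of g. The other term of R in (12) is o(1). Hence

$$\int(E-\varepsilon_j)^2\,dS_j=\|R\|_T^2\le C_jg^2+o(1).\tag{21}$$

Equation (17) gives ν ≤ θ/Δ in the limit. The second inequality in (4), together with (18), then yields

$$\log(1+1/\nu_{jj})\le\beta\varepsilon_j+O(g).$$

In particular, ν_{jj} stays bounded below as g → 0. The first inequality in (4) now gives the converse bound,

$$\log(1+1/\nu_{jj})\ge\beta\varepsilon_j-\frac{\beta\|R\|_T}{\sqrt{\nu_{jj}}}=\beta\varepsilon_j-O(g).$$

Thus ν_{jj} → 1/(e^{βε_j} − 1). By (19) and (21),

$$\big|e^{i\mu t}G_j-\nu_{jj}e^{-i\varepsilon_jt}\big|\le|t|\sqrt{\nu_{jj}}\,\|R\|_T\to0 .$$

Finally, (17) gives Σ_{j>L}ν_{jj} ≤ θ/(ΩL), uniformly in g. We may therefore sum over j, which proves (b). ∎

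Far outside the boundary, where −m ≫ T, the limiting occupations form a geometric sequence. Then

$$|G|\simeq\frac{1-e^{-2\beta\Omega}}{|1-e^{-2\beta\Omega-2i\Omega t}|}.$$

For T ≫ Ω and Ω|t| ≪ 1 this is approximately (1 + T²t²)^{−1/2}. Apart from cyclotron revivals, the cloud thus dephases in a time 1/T. By contrast, the coherence time of the vortex matter diverges as g → 0.

## 7 Conclusion

### 7.1 Summary

The loss of condensation and the persistence of temporal coherence seen in [1] are properties of the quantum gas itself. In the many-vortex limit both hold at every fixed positive temperature, the second at weak coupling.

The natural occupations are local Landau-level fillings. No single one dominates, and the condensate fraction is of order 1/N_v. The local spectrum is locked to the chemical potential inside the Thomas–Fermi boundary, and follows the trapping potential outside it.

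### 7.2 Limitations and directions for future work

Our results concern the Gibbs state, and we do not prove that a stirred gas relaxes to it. Lemma 5 in particular uses the thermal distribution of the centre of mass, which an ideal harmonic trap does not by itself establish. Lemma 4 and the local flatness (15) do not use that lemma.

The limit κ → 0 requires Ω to approach the trap frequencies, and we give no rate of convergence in Theorem 1. The theorems therefore do not predict numerical values for the simulations at Ω = 0.75ω in [1].

A flat mean density is also compatible with quasi-long-range lattice order, so we do not locate the melting transitions studied in [2,3]. It would be interesting to know whether the coherence time, for which we give only a lower bound, distinguishes those phases.

## References

1. T. M. Wright, *Dynamics of Quantum Vortices at Finite Temperature*, PhD thesis, University of Otago (2010), arXiv:1011.5710.
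2. R. Sharma, D. Rey, L. Longchambon, A. Perrin, H. Perrin and R. Dubessy, Phys. Rev. Lett. **133**, 143401 (2024).
3. S. J. Bereta, L. Madeira, M. A. Caracanhas, H. Perrin and R. Dubessy, arXiv:2603.01911 (2026).
4. J. Sinova, C. B. Hanna and A. H. MacDonald, Phys. Rev. Lett. **89**, 030403 (2002).
5. G. Baym, Phys. Rev. A **69**, 043618 (2004).
6. S. I. Matveenko and G. V. Shlyapnikov, Phys. Rev. A **83**, 033604 (2011).
7. L. Spodyneiko, arXiv:2304.09927 (2023).
8. J. Sinova, C. B. Hanna and A. H. MacDonald, Phys. Rev. Lett. **90**, 120401 (2003).
9. A. H. MacDonald and S. M. Girvin, Phys. Rev. B **38**, 6295 (1988).
10. G. Roepstorff, Commun. Math. Phys. **53**, 143 (1977); G. L. Sewell, *ibid.* **55**, 53 (1977); M. Fannes and A. Verbeure, *ibid.* **55**, 125 (1977).
11. D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).
12. N. D. Mermin, Phys. Rev. **176**, 250 (1968).
13. J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **81**, 277 (1981).
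14. W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).
15. N. K. Wilkin, J. M. F. Gunn and R. A. Smith, Phys. Rev. Lett. **80**, 2265 (1998); C. J. Pethick and L. P. Pitaevskii, Phys. Rev. A **62**, 033609 (2000).
16. R. Werner, J. Math. Phys. **25**, 1404 (1984); R. Fulsche, F. Luef and R. F. Werner, arXiv:2405.08678 (2024).
17. R. J. Glauber, Phys. Rev. **131**, 2766 (1963).
18. F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).
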